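\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{a_{\min}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\mn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\re}{Re}

\title{Sharp Sparsity of the Posterior Density\\ in Bayesian Elliptic Inverse Problems}
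\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bayesian recovery of a diffusion coefficient $\bar a+\sum_j y_j\psi_j$, with independent uniform parameters $y_j$, from finitely many noisy linear functionals of the solution of an elliptic equation. For every uniformly convergent and uniformly elliptic prior of this form, we determine the critical summability exponent of the Taylor and Legendre coefficients of the posterior density.

Let $s_*$ be the supremum of the numbers $1/q$ for which $\sum_j\rho_j|\psi_j|$ is bounded with some weights satisfying $(\rho_j^{-1})\in\ell^q$. The coefficients belong to $\ell^\sigma$ for all data when $1/\sigma<1+s_*$, and fail to do so for generic data when $1/\sigma>1+s_*$. At the critical exponent either can happen. The limiting mean square rate of $N$-term approximation is therefore $s_*+\frac12$. For wavelet priors this gains a full order over the theorem of Schwab and Stuart, and half an order over the rate given by weighted $\ell^2$ estimates. The main tool is an $\ell^r$-valued energy estimate, for all $1<r<2$, for equations with bounded measurable complex coefficients.
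\end{abstract}

\section{Introduction}

In the Bayesian treatment of an inverse problem, predictions are integrals against a posterior measure. When the unknown is a function, expanded in a series with random coefficients, these are integrals in countably many variables. Sampling methods approximate them at the rate $N^{-1/2}$. Deterministic methods can be faster if the density $\Theta$ of the posterior with respect to the prior has a sparse generalized polynomial chaos (gpc) expansion. The purpose of this paper is to find out exactly how sparse that expansion is, for the model problem
\[
-\nabla\cdot(u\nabla p)=f\quad\hbox{in }D,\qquad u=\bar a+\sum_{j\ge1}y_j\psi_j,\qquad y_j\in[-1,1],
\]
in which linear functionals of $p$ are observed with Gaussian noise.

The first sparsity theorem for $\Theta$ is due to Schwab and Stuart \cite[Theorem 5.9]{SS}, who built on the analysis of the forward problem in \cite{CDS}. They proved that if $(\|\psi_j\|_{L^\infty})\in\ell^\sigma$ with $\sigma<1$, then the Taylor and Legendre coefficients of $\Theta$ belong to $\ell^\sigma$. This gives $N$-term rates $1/\sigma-1/2$ in mean square and $1/\sigma-1$ in the uniform norm. The same exponent was later obtained for wide classes of holomorphic forward maps \cite{CCS,SchSch}.

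A condition on the norms $\|\psi_j\|_{L^\infty}$ does not see the supports of the $\psi_j$. Bachmayr, Cohen and Migliorati \cite{BCM} replaced it by a pointwise condition which, given uniform ellipticity, amounts to the existence of positive weights with
\begin{equation}\label{eq:bcm}
\sum_{j\ge1}\rho_j|\psi_j|\in L^\infty(D),\qquad (\rho_j^{-1})_{j\ge1}\in\ell^q .
\end{equation}
They showed that the energy norms of the gpc coefficients of $p$ then lie in $\ell^\sigma$ with $1/\sigma=1/q+1/2$, and that this exponent is in general optimal. It carries over to $\Theta$ by Parseval's identity on polydiscs. Weighted $\ell^2$ estimates of this kind underlie the later work on locally supported expansions; see \cite{BCDS,HS,DNPS}. Non-Hilbertian norms were considered in \cite{BCDS}, under additional spatial regularity.

We show that the posterior density is sparser than these estimates indicate. Under \eqref{eq:bcm} its coefficients belong to $\ell^\sigma$ whenever
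\[
\frac1\sigma<\frac1q+1 .
\]
As in \cite{SS}, the domain is only Lipschitz, $\bar a$ and the $\psi_j$ are only bounded and measurable, and the source and the observation functionals are arbitrary elements of $H^{-1}(D)$. We also prove a converse for \emph{each individual prior}: once $q$ is optimized in \eqref{eq:bcm}, the exponent cannot be improved. For a wavelet prior of H\"older regularity $\alpha$ in $d$ dimensions, the limiting rates are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & mean square & uniform\\ \hline
Schwab and Stuart \cite{SS}, for $\alpha>d$ & $\alpha/d-1/2$ & $\alpha/d-1$\\
weighted $\ell^2$ estimates \cite{BCM} & $\alpha/d$ & $\alpha/d-1/2$\\
this paper, for all $\alpha>0$ & $\alpha/d+1/2$ & $\alpha/d$
\end{tabular}
\end{center}
In particular the mean square rate exceeds $1/2$ for every $\alpha>0$.

In Sections \ref{sec:bayes} and \ref{sec:model} we set up the inverse problem and define the critical exponent. Section \ref{sec:complex} treats the elliptic equation with a complex coefficient. It leads to Theorem \ref{thm:vector}, which states that the map from the source field to the gradient of the solution is bounded on $L^2(D;\ell^r)$ for $1<r<2$. For smooth problems this is classical Calder\'on--Zygmund theory. For measurable coefficients the map is in general unbounded on $L^r(D)$ when $r$ is near $1$ \cite{Meyers}, and we use instead a Lipschitz estimate that holds at almost every point and at all scales. In Section \ref{sec:gpc} we deduce the main result, Theorem \ref{thm:main}. Section \ref{sec:opt} contains the converse, Theorem \ref{thm:lower}, and an example in which summability fails at the critical exponent. Section \ref{sec:exp} draws consequences for index sets and posterior expectations, and Section \ref{sec:concl} concludes.

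\section{Bayesian Inverse Problems in Parametric Form}\label{sec:bayes}

Let $U=[-1,1]^\N$ carry the prior $\mu_0=\bigotimes_j dy_j/2$. Given a continuous map $\cG:U\to\R^K$, we observe $\delta=\cG(y)+\eta$, where $\eta$ is an independent centred Gaussian vector with positive definite covariance $\Gamma$. By Bayes' rule (see \cite[Theorem 2.1]{SS}), the posterior $\mu^\delta$ has density $\Theta/Z$ with respect to $\mu_0$, where
\[
\Theta=e^{-\Phi},\qquad \Phi=\tfrac12(\delta-\cG)^\top\Gamma^{-1}(\delta-\cG),\qquad Z=\int_U\Theta\,d\mu_0 .
\]

Let $\cF$ be the set of finitely supported multiindices, and let $\be_j\in\cF$ be the $j$th unit index. Let $(L_\nu)_{\nu\in\cF}$ be the tensorized Legendre polynomials, orthonormal in $L^2(U,\mu_0)$. The gpc coefficients of $\Theta$, and the truncations to a set $\Lambda\subset\cF$, are
\[
\theta_\nu=\int_U\Theta L_\nu\,d\mu_0,\quad \tau_\nu=\frac{\partial^\nu\Theta(0)}{\nu!},\qquad
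\Theta^{\rm L}_\Lambda=\sum_{\nu\in\Lambda}\theta_\nu L_\nu,\quad \Theta^{\rm T}_\Lambda=\sum_{\nu\in\Lambda}\tau_\nu y^\nu .
\]
Summability is converted into rates by Stechkin's inequality. If $\Lambda_N$ indexes $N$ largest entries of a sequence $c$, then
\begin{equation}\label{eq:stechkin}
\|c\|_{\ell^t(\cF\setminus\Lambda_N)}\le N^{-(1/\sigma-1/t)}\|c\|_{\ell^\sigma(\cF)},\qquad 0<\sigma\le t\le\infty .
\end{equation}

\section{The Model Elliptic Problem}\label{sec:model}

\subsection{Forward Problem}

Let $D\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain. Let $V=H^1_0(D)$ with norm $\|\nabla\cdot\|_{L^2}$, and let $\bar a,\psi_j\in L^\infty(D)$ be real. Put $u(x,y)=\bar a(x)+\sum_jy_j\psi_j(x)$. For $f,o_1,\dots,o_K\in V^*$ we define $p(y)\in V$ and $\cG(y)$ by
\[
\int_Du(\cdot,y)\nabla p(y)\cdot\nabla\varphi=f(\varphi)\quad(\varphi\in V),\qquad \cG(y)=\bigl(o_k(p(y))\bigr)_{k=1}^K .
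\]

\subsection{Assumptions on the Prior}

\begin{ass}\label{ass}
There is $\amin>0$ such that $\sum_j|\psi_j|\le\bar a-\amin$ almost everywhere. Moreover $\|\sum_{j>J}|\psi_j|\,\|_{L^\infty}\to0$ as $J\to\infty$.
\end{ass}

The first condition is uniform ellipticity. The second is implied by the hypotheses of \cite{SS}, and also by \eqref{eq:bcm}.

\begin{definition}\label{def}
Let $s_*\in[0,\infty]$ be the supremum of $1/q$ over all $0<q<\infty$ for which \eqref{eq:bcm} holds with some positive weights. If there is no such $q$, let $s_*=0$. The critical exponent of the prior is
\[
\sigma_*=\frac1{1+s_*}\in[0,1].
\]
\end{definition}

Suppose, for example, that the $\psi_j$ are arranged in levels $l\ge0$. Let level $l$ consist of $\asymp2^{dl}$ functions with boundedly overlapping supports and with supremum norms $\asymp2^{-\alpha l}$. Then $s_*=\alpha/d$, because the weights $2^{\beta l}$ are allowed for $\beta<\alpha$, whereas \eqref{eq:bcm} forces $\rho_j\le C/\|\psi_j\|_{L^\infty}$. For a globally supported system with $\|\psi_j\|_{L^1}\asymp\|\psi_j\|_{L^\infty}\asymp j^{-\alpha}$, $\alpha>1$, one has instead $s_*=\alpha-1$.

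\section{The Elliptic Problem with Complex Coefficients}\label{sec:complex}

\subsection{Notation and Standard Estimates}

In this section $a:D\to\C$ is measurable and
\begin{equation}\label{eq:ell}
0<a_0\le\re a\le|a|\le a_1 .
\end{equation}
Constants depend only on $D$, $a_0$, $a_1$, and on the exponent $r$ once it appears. Functions are complex valued, the dot product is bilinear, and functions on $D$ are extended by zero. For $g\in L^2(D)^d$ we set $Tg=T_ag=\nabla v$, where $v\in V$ solves
\[
\int_Da\nabla v\cdot\nabla\varphi=\int_Dg\cdot\nabla\varphi\qquad(\varphi\in V).
\]
Then $\|Tg\|_{L^2}\le a_0^{-1}\|g\|_{L^2}$ and $\int Tg\cdot h=\int g\cdot Th$.

Cubes are open and parallel to the axes, and we disregard the null set formed by the faces of dyadic cubes. A cube $Q$ has side $\ell(Q)$ and concentric dilates $\gamma Q$. The cube with centre $x$ and side $2s$ is $B_s(x)$. We write $\av{g}{t,Q}=(|Q|^{-1}\int_Q|g|^t)^{1/t}$, and $\cM$ denotes the Hardy--Littlewood maximal operator. A weak solution of $\nabla\cdot(a\nabla v)=0$ is called $a$-harmonic. We denote by $\cH(Q)$ the space of $v\in V$ which are $a$-harmonic in $Q\cap D$.

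We use Meyers' estimate in the following form. There are $m>2$ and $C$ such that, for every cube $Q$,
\begin{equation}\label{eq:meyers}
\av{\nabla v}{m,Q}\le C\av{\nabla v}{1,\frac32Q}\qquad\hbox{for all }v\in\cH(\tfrac32Q).
\end{equation}
This follows from the inequalities of Caccioppoli and Sobolev--Poincar\'e and from Gehring's lemma, so it holds for complex coefficients \cite{Meyers}, \cite[Chapter 6]{Giusti}. At the boundary one uses $|B_s(x)\setminus D|\ge cs^d$ for $x\notin D$. For the reduction of the exponent on the right to $1$, see \cite{IN}.

\subsection{A Majorant on One Cube}

The first lemma rests on the approximability of local solutions by spaces of low dimension. We obtain this by iterating Caccioppoli's inequality, as in \cite{BH}.

\begin{lemma}\label{lem:major}
For each cube $Q$ there is $w_Q\ge0$ with $\av{w_Q}{m,Q}\le C$ such that every $v\in\cH(3Q)$ satisfies
\[
|\nabla v|\le w_Q\,\av{\nabla v}{1,3Q}\quad\hbox{a.e. in }Q .
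\]
\end{lemma}

\begin{proof}
Rescale so that $\ell(Q)=1$. Let $2Q=Q_0\supset\dots\supset Q_{d+1}=\frac32Q$ be concentric cubes with equally spaced sides. For $n\in\N$, divide $2Q$ into cells of side $1/(4(d+1)n)$. Each $Q_i$ is a union of cells.

For $v\in\cH(3Q)$, let $c$ be the mean of $v$ on $2Q$ if $2Q\subset D$, and let $c=0$ otherwise. Suppose that $v-c$ has mean zero on every cell; these are at most $Cn^d$ linear conditions. The inequalities of Caccioppoli and Poincar\'e give
\[
\|\nabla v\|_{L^2(Q_{i+1})}\le C\|v-c\|_{L^2(Q_i)}\le Cn^{-1}\|\nabla v\|_{L^2(Q_i)} .
\]
Let $\cX$ be the closure in $L^2(2Q)^d$ of the gradients of elements of $\cH(3Q)$. We have shown that the restriction map $\cX\to L^2(\frac32Q)^d$ has norm at most $Cn^{-d-1}$ on a subspace of codimension at most $Cn^d$. It is therefore compact, with singular values $s_k\le Ck^{-1-1/d}$.

Let $g_k\in\cX$ be corresponding orthonormal singular vectors. Estimate \eqref{eq:meyers} extends to $\cX$ by continuity, so $\|g_k\|_{L^m(Q)}\le Cs_k$. The singular value expansion gives $|\nabla v|\le\|\nabla v\|_{L^2(2Q)}\sum_k|g_k|$ on $Q$. Since $\|\nabla v\|_{L^2(2Q)}\le C\av{\nabla v}{1,3Q}$ by \eqref{eq:meyers}, we can take $w_Q=C\sum_k|g_k|$.
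\end{proof}

\subsection{Lipschitz Bounds on a Large Set}

We need a single majorant that serves for all dyadic subcubes of a given cube. To construct it we show that, at most points, the equation is close in the sense of homogenization to one with constant coefficients at all but a bounded number of scales.

Fix a dyadic cube $Q_0\subset D$. For a dyadic cube $S\subset Q_0$, let $X_S=(X_S^1,\dots,X_S^d)$ be $a$-harmonic in $S$ with $X^i_S-x_i\in H_0^1(S)$. Let $F_S$ be the matrix with columns $\nabla X^i_S$, and let $A_S$ be the mean of $aF_S$ over $S$. These are the coarse-grained coefficients used in quantitative homogenization \cite{AKM}. The mean of $F_S$ is the identity matrix $I$, and testing the equation gives
\begin{equation}\label{eq:AS}
\av{F_S}{2,S}+|A_S|\le C,\qquad \re(\bar\xi\cdot A_S\xi)=\frac1{|S|}\int_S\re a\,|F_S\xi|^2\ge a_0|\xi|^2\quad(\xi\in\C^d).
\end{equation}
For dyadic $Q\subset S$ put
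\[
\Delta(S,Q)=\av{F_S-F_Q}{2,Q}+|A_S-A_Q| .
\]
Given $\eps\in(0,1)$, the \emph{successors} of $S$ are the maximal dyadic cubes $Q\subset S$ with $\Delta(S,Q)>\eps$. Let $\cS_0=\{Q_0\}$, and let $\cS_{n+1}$ consist of the successors of the members of $\cS_n$. The union $\Omega_n$ of the cubes in $\cS_n$ decreases with $n$.

For real $a$ the next lemma can be proved from Galerkin orthogonality. For complex $a$ we use a qualitative substitute, akin to the quasi-orthogonality of \cite{Feischl}.

\begin{lemma}\label{lem:pack}
There is $n_0$, depending only on $\eps,d,a_0,a_1$, such that $|\Omega_{n_0}|\le|Q_0|/4$.
\end{lemma}

\begin{proof}
We work in $L^2(Q_0)^d$ with normalized measure. For a sequence $z=(z_n)_{0\le n\le n_0}$, define the seminorm $[z]$ by $[z]^2=n_0^{-1}\sum_{n<n_0}\|z_{n+1}-z_n\|^2$. If $\|z_n\|\le R$ and $(P_n)$ is a monotone sequence of orthogonal projections, then
\begin{equation}\label{eq:slow}
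[(P_nz_n)]\le[z]+\bigl(R^2/n_0+2R[z]\bigr)^{1/2}.
\end{equation}
Indeed, with a sign independent of $n$,
\begin{align*}
\|(P_{n+1}-P_n)z_n\|^2&=\pm\bigl(\|P_{n+1}z_n\|^2-\|P_nz_n\|^2\bigr)\\
&\le\pm\bigl(\|P_{n+1}z_{n+1}\|^2-\|P_nz_n\|^2\bigr)+2R\|z_{n+1}-z_n\|,
\end{align*}
and the first term telescopes.

Now let $P_n$ project onto $\bigoplus_{S\in\cS_n}\nabla H^1_0(S)$. These spaces decrease. Fix a coordinate vector $e$ and put $z_n=\sum_{S\in\cS_n}1_S(F_Se-e)$. Then $P_nz_n=z_n$ and $P_n(a(e+z_n))=0$. With $t=a_0/a_1^2$, the function $b=1-ta$ satisfies $\|b\|_{L^\infty}^2\le1-a_0^2/a_1^2$. We have $z_n=P_n(bz_n)-tP_n(ae)$, and hence
\[
z_n=-t\sum_{k\ge0}(P_nb)^kP_n(ae).
\]
The terms decay geometrically, uniformly in $n$. By \eqref{eq:slow} and induction on $k$, the seminorm of each term tends to zero as $n_0\to\infty$, at a rate depending only on $k,a_0,a_1$. Thus $[z]\to0$ at a rate depending only on $a_0,a_1$.

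Let $E_n$ average over each cube of $\cS_n$ and act as the identity off $\Omega_n$. These orthogonal projections increase. By \eqref{eq:slow}, the sequence $z_n'=E_n(a(e+z_n))$ also satisfies $[z']\to0$ uniformly. It equals $A_Se$ on $S\in\cS_n$. The definition of successors now gives
\[
\frac{\eps^2|\Omega_{n+1}|}{2|Q_0|}\le\sum_e\bigl(\|z_{n+1}-z_n\|^2+\|z'_{n+1}-z'_n\|^2\bigr).
\]
Averaging over $n<n_0$ proves the lemma.
\end{proof}

Call a cube $B_s(x)$ \emph{regular for $S$} if $B_s(x)\subset S$ and $\Delta(S,Q)\le\eps$ for every dyadic cube $Q$ which meets $B_s(x)$ and has $\eps s/2<\ell(Q)\le\eps s$. By \eqref{eq:AS}, regularity implies
\begin{equation}\label{eq:Freg}
\av{F_S}{2,B_s(x)}\le C,
\end{equation}
with $C$ independent of $\eps$. The following lemma combines the compactness method of Avellaneda and Lin \cite{AL} with Tartar's oscillating test functions.

\begin{lemma}\label{lem:step}
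There are $\eps\in(0,1)$, $\vartheta\in(0,\frac14]$ and $C$, depending only on $d,a_0,a_1$, with the following property. If $B_s=B_s(x)$ is regular for $S$ and $v\in H^1(B_s)$ is $a$-harmonic, then there is $\xi\in\C^d$ with
\[
|\xi|\le C\av{\nabla v}{2,B_s},\qquad \av{\nabla v-F_S\xi}{2,B_{\vartheta s}}\le\tfrac12\av{\nabla v}{2,B_s}.
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $s=1$. Let $A$ be a constant matrix obeying the bounds in \eqref{eq:AS}. Every solution of $\nabla\cdot(A^\top\nabla v)=0$ in $B_1$ with $\av{\nabla v}{2,B_1}\le1$ satisfies $|\nabla v|+|\nabla^2v|\le C_1$ on $B_{1/2}$. We take $C=C_1$, and $\vartheta$ small in terms of $C_1,d,a_0,a_1$.

Suppose that no $\eps$ works. We then have counterexamples $a_n,X_n,F_n,A_n,v_n$, $n\ge2$, with $\eps_n\to0$ and $\av{\nabla v_n}{2,B_1}=1$. Subtract constants so that $v_n$ and $X_n$ have mean zero on $B_1$. On cells of side at most $\eps_n$, the means of $F_n-I$ and $a_nF_n-A_n$ are $O(\eps_n)$. By \eqref{eq:Freg} we can pass to a subsequence along which $A_n\to A$ and, in $L^2(B_1)$,
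\[
X_n\to x,\quad v_n\to v,\quad\nabla v_n\rightharpoonup\nabla v,\quad a_nF_n\rightharpoonup A,\quad a_n\nabla v_n\rightharpoonup G,
\]
where $\nabla\cdot G=0$.

For $\zeta\in C_c^\infty(B_1)$, test the equation for $v_n$ with $\zeta X_n^i$ and the equation for $X_n^i$ with $\zeta v_n$. Subtraction gives
\[
\int X^i_n\,a_n\nabla v_n\cdot\nabla\zeta=\int v_n\,a_n\nabla X_n^i\cdot\nabla\zeta .
\]
Passing to the limit and integrating by parts, we find $G=A^\top\nabla v$. So the interior bound applies to $v$. Put $\xi=\nabla v(0)$. Caccioppoli's inequality for $v_n-v(0)-\xi\cdot X_n$ yields
\[
\limsup_n\av{\nabla v_n-F_n\xi}{2,B_\vartheta}\le C'\vartheta^{-1}\av{v-v(0)-\xi\cdot x}{2,B_{2\vartheta}}\le C''C_1\vartheta<\tfrac12,
\]
a contradiction.
\end{proof}

From now on $\eps$ and $\vartheta$ are as in Lemma \ref{lem:step}, and $n_0$ is as in Lemma \ref{lem:pack}.

\begin{proposition}\label{prop:lip}
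Every dyadic cube $Q_0\subset\R^d$ contains a set $E(Q_0)$ with $|E(Q_0)|\ge c|Q_0|$ such that
\begin{equation}\label{eq:lip}
\av{\nabla v}{2,B_s(x)}\le C\av{\nabla v}{2,B_{s'}(x)}
\end{equation}
for all $x\in E(Q_0)$, all $0<s\le s'\le\ell(Q_0)$ and all $v\in\cH(B_{s'}(x))$.
\end{proposition}

\begin{proof}
Since $D$ is Lipschitz, $Q_0$ has a dyadic subcube $Q_1$ of comparable side with $3Q_1\cap\partial D=\emptyset$. It suffices to treat $Q_1$, because the radii between $\ell(Q_1)$ and $\ell(Q_0)$ cost only a constant factor. If $Q_1$ lies outside $D$, take $E(Q_1)=Q_1$. We may therefore assume that $Q_0\subset D$. It is also enough to consider the radii $s_i=\vartheta^i\ell(Q_0)$, $i\ge0$.

Let $\cS=\cS_0\cup\dots\cup\cS_{n_0}$. Call $i$ \emph{exceptional at $x$} if $B_{s_i}(x)$ meets the boundary of some $Q\in\cS$ with $\ell(Q)>\eps s_i/2$. The integral over $x$ of the number of exceptional indices is at most
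\[
C\sum_{Q\in\cS}\ \sum_{i:\,s_i<2\ell(Q)/\eps}s_i\bigl(\ell(Q)+s_i\bigr)^{d-1}\le C\sum_{Q\in\cS}|Q|\le C(n_0+1)|Q_0| .
\]
By Lemma \ref{lem:pack} and Chebyshev's inequality, there are a constant $M$ and a set $E\subset Q_0\setminus\Omega_{n_0}$ with $|E|\ge|Q_0|/2$, at each point of which at most $M$ indices are exceptional.

Fix $x\in E$ and a non-exceptional $i$. Let $S(i)$ be the smallest cube of $\cS$ which contains $x$ and has side greater than $\eps s_i/2$. Then $B_{s_i}(x)\subset S(i)$. As $x\notin\Omega_{n_0}$, the successors of $S(i)$ belong to $\cS$. A successor of side greater than $\eps s_i/2$ does not contain $x$, and its boundary misses $B_{s_i}(x)$. It is therefore disjoint from $B_{s_i}(x)$. This shows that $B_{s_i}(x)$ is regular for $S(i)$.

The cube $S(i)$ is monotone in $i$ and takes at most $n_0$ values. The non-exceptional indices therefore split into at most $M+n_0$ intervals, on each of which $S(i)$ is a fixed cube $S$. Let $i\le j$ lie in one such interval, and let $v\in\cH(B_{s_i}(x))$. Apply Lemma \ref{lem:step} to $v$, then to $v-\xi\cdot X_S$ at the next radius, and so on. Summing the resulting vectors, we obtain $\xi'$ with
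\[
|\xi'|\le 2C\av{\nabla v}{2,B_{s_i}(x)},\qquad \av{\nabla v-F_S\xi'}{2,B_{s_j}(x)}\le2^{i-j}\av{\nabla v}{2,B_{s_i}(x)} .
\]
Together with \eqref{eq:Freg}, this proves \eqref{eq:lip} for $s=s_j$ and $s'=s_i$.

At most $2M+n_0$ steps from an index to the next do not lie within one interval. Each of them costs at most the trivial factor $\vartheta^{-d/2}$. Multiplying a bounded number of constants gives \eqref{eq:lip} in general.
\end{proof}

\begin{proposition}\label{prop:W}
For each dyadic cube $Q_0$ there is $W\ge1$ with $\av{W}{m,Q_0}\le C$ such that, for every dyadic $Q\subset Q_0$ and every $v\in\cH(3Q)$,
\[
|\nabla v|\le W\av{\nabla v}{2,3Q}\quad\hbox{a.e. in }Q .
\]
\end{proposition}

\begin{proof}
The \emph{children} of a dyadic cube $S$ will be its maximal dyadic subcubes disjoint from $E(S)$. Let $\mathcal T$ consist of $Q_0$, its children, their children, and so on. The children of $S$ have total measure at most $(1-c)|S|$, so $\sum_{S\in\mathcal T}|S|\le|Q_0|/c$. By Lemma \ref{lem:major}, the function
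\[
W=C\Bigl(1+\sup_{S\in\mathcal T}w_S1_S\Bigr)
\]
has the required integrability.

Given $Q$ and $v$, let $S$ be the smallest member of $\mathcal T$ containing $Q$. Then $Q$ meets $E(S)$. If a dyadic cube $Q'\subsetneq Q$ contains a point $x_0\in E(S)$, then $3Q'\subset B_{2\ell(Q')}(x_0)\subset B_{\ell(Q)}(x_0)\subset3Q$. So \eqref{eq:lip} gives
\begin{equation}\label{eq:dyadlip}
\av{\nabla v}{2,3Q'}\le C\av{\nabla v}{2,3Q},
\end{equation}
which is trivial for $Q'=Q$.

Let $x\in Q$. If $x$ lies in a child $S'$ of $S$, then \eqref{eq:dyadlip} applies to the dyadic parent of $S'$, and we use Lemma \ref{lem:major} on $S'$. Otherwise \eqref{eq:dyadlip} applies to all dyadic $Q'\subset Q$ containing $x$, and we use Lebesgue's differentiation theorem.
\end{proof}

\subsection{Vector-Valued Bounds for the Solution Operator}

Fix $1<r<2$. For a finite family $g=(g_i)$ of fields in $L^2(D)^d$, write $|g|_r=(\sum_i|g_i|^r)^{1/r}$ and $Tg=(Tg_i)$. Define $\beta$ by $r/\beta+(2-r)/m=1$. Since $m>2$, we have $r<\beta<2$.

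The next proof follows the Calder\'on--Zygmund argument for operators without kernel bounds \cite{BK,Auscher}, with the weight $W$ inserted.

\begin{lemma}\label{lem:local}
If $Q$ is dyadic and all $g_i$ vanish outside $3Q$, then $\av{|Tg|_r}{1,3Q}\le C\av{|g|_r}{\beta,3Q}$.
\end{lemma}

\begin{proof}
The cube $3Q$ is the union of $3^d$ dyadic cubes $Q_0$, each with $3Q\subset5Q_0$. So we may assume that the fields vanish outside one such $Q_0$. Let $W$ be given by Proposition \ref{prop:W}. We claim that a single field $g$ supported in $Q_0$ satisfies
\begin{equation}\label{eq:weak}
|\{x\in5Q_0:|Tg|>t\}|\le CA/t,\qquad A=\int|g|W .
\end{equation}

This is trivial if $t\le A/|Q_0|$. Otherwise let $Q_k$, $k\ge1$, be the maximal dyadic subcubes of $Q_0$ with $\av{gW}{1,Q_k}>t$, and let $\Omega$ be their union. Then $|\Omega|\le A/t$ and $\av{gW}{1,Q_k}\le2^dt$. Off $\Omega$ we have $|g|\le t$, so $\|T(g1_{\Omega^c})\|_{L^2}^2\le CtA$.

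Let $h\in L^2(D)^d$ vanish on $\Omega^*=\bigcup_k3Q_k$. Then $Th$ is the gradient of a function that lies in every $\cH(3Q_k)$. Proposition \ref{prop:W} and Kolmogorov's inequality give
\begin{align*}
\Bigl|\int T(g1_\Omega)\cdot h\Bigr|=\Bigl|\int_\Omega g\cdot Th\Bigr|
&\le2^dt\sum_k|Q_k|\av{Th}{2,3Q_k}\\
&\le Ct\int_\Omega\bigl(\cM|Th|^2\bigr)^{1/2}\le Ct|\Omega|^{1/2}\|h\|_{L^2}.
\end{align*}
Hence $\|T(g1_\Omega)\|^2_{L^2(D\setminus\Omega^*)}\le CtA$. Since $|\Omega^*|\le3^dA/t$, Chebyshev's inequality proves \eqref{eq:weak}.

Next split $g$ according to whether $|g|>tW$. Using \eqref{eq:weak} for one part and the $L^2$ bound for the other, we get
\[
|\{x\in5Q_0:|Tg|>2t\}|\le\frac Ct\int_{|g|>tW}|g|W+\frac C{t^2}\int_{|g|\le tW}|g|^2 .
\]
Integration against $t^{r-1}dt$ yields $\int_{5Q_0}|Tg|^r\le C\int|g|^rW^{2-r}$. We sum this over the members of the family and apply H\"older's inequality:
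\[
\int_{5Q_0}|Tg|_r^r\le C\int_{Q_0}|g|_r^r\,W^{2-r}\le C|Q_0|\,\av{|g|_r}{\beta,Q_0}^r\av{W}{m,Q_0}^{2-r}.
\]
The lemma follows.
\end{proof}

We pass to a global estimate by sparse domination, in the manner of Lerner and Ombrosi \cite{LO}. Scalar sparse bounds for elliptic equations were obtained in \cite{SWW}.

\begin{theorem}\label{thm:vector}
Let $a$ satisfy \eqref{eq:ell} and let $1<r<2$. There is $C_0=C_0(D,a_0,a_1,r)$ such that every finite family of fields $g_i\in L^2(D)^d$ satisfies
\[
\Bigl\|\Bigl(\sum_i|T_ag_i|^r\Bigr)^{1/r}\Bigr\|_{L^2(D)}\le C_0\Bigl\|\Bigl(\sum_i|g_i|^r\Bigr)^{1/r}\Bigr\|_{L^2(D)} .
\]
\end{theorem}

\begin{proof}
For a dyadic cube $Q$ put $\gamma_Q=\av{|g|_r}{\beta,3Q}$ and $H_Q=|T(g1_{3Q})|_r$. Lemma \ref{lem:local} states that $\av{H_Q}{1,3Q}\le C\gamma_Q$. Select the maximal dyadic cubes $Q'\subset Q$ with
\[
\av{H_Q}{1,3Q'}+\gamma_{Q'}>A\gamma_Q .
\]
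For a large constant $A$, the weak type bound for $\cM$ gives $\sum|Q'|\le|Q|/2$. By maximality, the left side above is at most $2^dA\gamma_Q$. On $Q\setminus\bigcup Q'$ we have $H_Q\le A\gamma_Q$ almost everywhere.

Each field $T(g_i1_{3Q\setminus3Q'})$ is the gradient of an element of $\cH(3Q')$. Lemma \ref{lem:major} and Minkowski's inequality show that, on $Q'$,
\[
|T(g1_{3Q\setminus3Q'})|_r\le w_{Q'}\av{H_Q+H_{Q'}}{1,3Q'}\le Cw_{Q'}\gamma_Q .
\]
With $\tilde w_Q=1_Q+\sum_{Q'}w_{Q'}1_{Q'}$ we therefore have $\av{\tilde w_Q}{m,Q}\le C$ and
\[
H_Q1_Q\le C\gamma_Q\tilde w_Q+\sum_{Q'}H_{Q'}1_{Q'} .
\]

After a translation, $D$ lies in a dyadic cube. Iterate the last inequality, starting from that cube. Almost every point lies in only finitely many of the cubes produced, so $|Tg|_r\le C\sum_Q\gamma_Q\tilde w_Q$, the sum being over these cubes. The sets $Q\setminus\bigcup Q'$ are disjoint and have measure at least $|Q|/2$. With $m'=m/(m-1)$, every $h\ge0$ in $L^2$ thus satisfies
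\[
\int|Tg|_r\,h\le C\sum_Q|Q|\gamma_Q\av{h}{m',Q}\le C\int\bigl(\cM|g|_r^\beta\bigr)^{1/\beta}\bigl(\cM h^{m'}\bigr)^{1/m'} .
\]
Since $\beta<2$ and $m'<2$, the right side is at most $C\|\,|g|_r\|_{L^2}\|h\|_{L^2}$.
\end{proof}

\section{Polynomial Chaos Approximation of the Posterior Density}\label{sec:gpc}

\subsection{Multipliers of gpc Coefficients}

Fix $0<\sigma<2$, put $\kappa=\min\{\sigma,1\}$, and fix one of the two bases $(y^\nu)$ and $(L_\nu)$. Consider functions $F$ which are uniform limits of polynomials on the polydisc $\cU=\{z\in\C^\N:|z_j|\le1\}$. Let $\|F\|_\sigma$ be the $\ell^\sigma$ quasi-norm of the coefficients of $F$ in the chosen basis. Let $\mn F\in[0,\infty]$ be the least constant such that
\[
\|FP\|_\sigma\le\mn F\,\|P\|_\sigma\quad\hbox{for all polynomials }P .
\]

Clearly $\|F\|_\sigma\le\mn F$, and $\mn\cdot^\kappa$ is subadditive. By Fatou's lemma, $\mn\cdot$ is lower semicontinuous under uniform convergence. It is also submultiplicative. To see this, apply the defining inequality for $F$ to the truncations of $GP$ and use Fatou's lemma. The coefficients converge to those of $FGP$, because Legendre truncations converge in $L^2$ and because a Taylor coefficient of a product involves finitely many coefficients of each factor. Consequently
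\begin{equation}\label{eq:exp}
\mn{e^F}^\kappa\le\sum_{k\ge0}\bigl(\mn F^k/k!\bigr)^\kappa .
\end{equation}
In either univariate basis, the matrix of multiplication by $t^n$ has at most $2n+1$ nonzero diagonals, with entries of modulus at most $1$. Hence
\begin{equation}\label{eq:mono}
\mn{y^\nu}^\kappa\le\prod_j(2\nu_j+1)\le3^{|\nu|}.
\end{equation}

\subsection{Sparsity of the Posterior Density}

\begin{proposition}\label{prop:sum}
Let Assumption \ref{ass} hold and let $1<r<2$. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\sigma\le1$, $1/\sigma=1/q+1/r$, and there are positive weights with $(\rho_j^{-1})\in\ell^q$ and
\[
B:=\Bigl\|\Bigl(\sum_j(\rho_j|\psi_j|)^r\Bigr)^{1/r}\Bigr\|_{L^\infty}<\infty .
\]
\item[\rm(b)] $\sigma=r$.
\end{itemize}
Then the Taylor and Legendre coefficients of $\Theta$ belong to $\ell^\sigma(\cF)$. So do those of $o(p(y))$ for every $o\in V^*$.
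\end{proposition}

\begin{proof}
The potential $\Phi$ is a polynomial in the functions $o_k(p)$. By \eqref{eq:exp}, it suffices to show that $\mn G<\infty$ for $G=o(p)$. By Assumption \ref{ass}, $G$ is the uniform limit on $\cU$ of the functions obtained by keeping finitely many of the $\psi_j$. We may thus work with finitely many variables, provided that our bounds do not depend on their number.

Write $f(\varphi)=\int g\cdot\nabla\varphi$ and $o(\varphi)=\int h\cdot\nabla\varphi$. By homogeneity we assume that $\|g\|_{L^2}=\|h\|_{L^2}=1$. Put
\[
\eps_J=B\|(\rho_j^{-1})_{j>J}\|_{\ell^q}\ \hbox{ in case (a)},\qquad \eps_J=\Bigl\|\sum_{j>J}|\psi_j|\Bigr\|_{L^\infty}\ \hbox{ in case (b)}.
\]
In both cases $\sum_{j>J}|\psi_j|\le\eps_J$, and $\eps_J\to0$.

Let $R=1+\amin/(2\|\bar a\|_{L^\infty})$. For $z\in\C^J$ with $|z_j|\le R$, the coefficient $\bar a+\sum_{j\le J}z_j\psi_j$ satisfies \eqref{eq:ell} with $a_0=\amin/2$ and $a_1=2\|\bar a\|_{L^\infty}$. Its solution operator $T_z$ is holomorphic in $z$. It obeys Theorem \ref{thm:vector} with a constant $C_0$ independent of $z$ and $J$. Fix $J$ such that
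\begin{equation}\label{eq:J}
\eps_J\le\eps_0:=(2\cdot3^{1/\kappa}C_0)^{-1}.
\end{equation}
With $\psi(y)=\sum_{j>J}y_j\psi_j$, the Neumann series gives
\[
G=\sum_{k\ge0}(-1)^kG_k,\qquad G_k(z,y)=\int_Dh\cdot(T_z\psi(y))^kT_zg=\sum_{\mu\in\N_0^J}z^\mu G_{k,\mu}(y),
\]
where $y$ now denotes the variables of index greater than $J$. The double series converges uniformly on $\cU$. We claim that
\begin{equation}\label{eq:claim}
\mn{G_{k,\mu}}\le C_0\,R^{-|\mu|}\,2^{-k}.
\end{equation}
By \eqref{eq:mono}, $\mn{z^\mu}$ grows only polynomially in $\mu$. So \eqref{eq:claim} implies $\mn G<\infty$.

\emph{Case (a).} For a word $w=(j_1,\dots,j_k)$ with letters greater than $J$, put
\[
\rho_w=\rho_{j_1}\cdots\rho_{j_k},\qquad g_w=T_z\psi_{j_k}T_z\cdots\psi_{j_1}T_zg,\qquad c_w(z)=\int_Dh\cdot g_w .
\]
Thus $G_k=\sum_wc_w(z)y_{j_1}\cdots y_{j_k}$. Pointwise in $D$,
\[
\sum_{j,w}|\rho_j\psi_j\,\rho_wg_w|^r\le B^r\sum_w|\rho_wg_w|^r .
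\]
Minkowski's inequality, Theorem \ref{thm:vector} and induction on $k$ therefore give
\[
\|(\rho_wc_w(z))_w\|_{\ell^r}\le\bigl\|\,|(\rho_wg_w)_w|_r\bigr\|_{L^2}\le C_0(C_0B)^k .
\]
Let $c_{w,\mu}$ be the coefficient of $z^\mu$ in $c_w$. By Cauchy's estimate in the normed space $\ell^r$, the family $(\rho_wc_{w,\mu})_w$ obeys the same bound with an extra factor $R^{-|\mu|}$. Since $\|(\rho_w^{-1})_w\|_{\ell^q}=\|(\rho_j^{-1})_{j>J}\|_{\ell^q}^k$, H\"older's inequality yields
\[
\|(c_{w,\mu})_w\|_{\ell^\sigma}\le C_0R^{-|\mu|}(C_0\eps_J)^k .
\]
By \eqref{eq:mono} we have $\mn{G_{k,\mu}}^\sigma\le3^k\sum_w|c_{w,\mu}|^\sigma$, and \eqref{eq:claim} follows.

\emph{Case (b).} Measure a polynomial in $y$ with coefficients $g_\nu\in L^2(D)^d$ by $\|\,|(g_\nu)_\nu|_r\|_{L^2}$. In this norm $T_z$ is bounded by $C_0$. Multiplication by $y_j$ is bounded by $3$ pointwise in $x$, so multiplication by $\psi(y)$ is bounded by $3\eps_J$. Starting from $gP(y)$ for a scalar polynomial $P$, we obtain $\|G_k(z,\cdot)P\|_r\le C_0(3C_0\eps_J)^k\|P\|_r$. Cauchy's estimate again gives \eqref{eq:claim}.
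\end{proof}

\begin{remark}\label{rem:unif}
The resulting bound on $\|\Theta\|_\sigma$ depends on the functions $\psi_j$ only through $\amin$ and an integer $J$ for which \eqref{eq:J} holds.
\end{remark}

\begin{remark}\label{rem:SS}
If $(\|\psi_j\|_{L^\infty})\in\ell^\sigma$ with $\sigma<1$, then (a) holds for every $r$, with $\rho_j=\|\psi_j\|_{L^\infty}^{-\sigma/q}$ after omitting the zero terms. So the proposition contains the summability theorem of \cite{SS}, with no loss in the exponent.
\end{remark}

\subsection{Best $N$-term Convergence Rates}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $\sigma_*<\sigma<2$. For all $f,o_1,\dots,o_K\in V^*$, all $\delta$ and all $\Gamma$, the sequences $(\theta_\nu)$ and $(\tau_\nu)$ belong to $\ell^\sigma(\cF)$. If $\Lambda_N$ indexes $N$ largest Legendre coefficients, then
\[
\|\Theta-\Theta^{\rm L}_{\Lambda_N}\|_{L^2(U,\mu_0)}\le N^{-(1/\sigma-1/2)}\|(\theta_\nu)\|_{\ell^\sigma}.
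\]
If $\sigma\le1$ and $\Lambda_N$ indexes $N$ largest Taylor coefficients, then
\[
\sup_U|\Theta-\Theta^{\rm T}_{\Lambda_N}|\le N^{-(1/\sigma-1)}\|(\tau_\nu)\|_{\ell^\sigma}.
\]
Thus every positive rate below $s_*+\frac12$ is attained in mean square, and every positive rate below $s_*$ is attained uniformly.
\end{theorem}

\begin{proof}
For $\sigma>1$ use Proposition \ref{prop:sum}(b). If $\sigma_*<\sigma\le1$, then \eqref{eq:bcm} holds with an exponent $q_0$ such that $1/\sigma<1+1/q_0$. Choose $r\in(1,2)$ so close to $1$ that $1/q:=1/\sigma-1/r\le1/q_0$. The same weights then satisfy Proposition \ref{prop:sum}(a). The error bounds follow from \eqref{eq:stechkin} with $t=2$ and $t=1$.
\end{proof}

\section{Optimality of the Exponent}\label{sec:opt}

Both results of this section use the response of the equation to rapidly oscillating sources. Here $e_k$ is the $k$th coordinate vector of $\R^d$, and $g_k$ is the $k$th component of a field $g$.

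\begin{lemma}\label{lem:osc}
Let $a$ satisfy \eqref{eq:ell}. Let $\chi$ be bounded and $1$-periodic with mean zero, and put $\chi_n(x)=\chi(nx_k)$. For every $g\in L^2(D)^d$,
\[
T_a(\chi_ng)-\chi_na^{-1}g_ke_k\to0\quad\hbox{in }L^2(D)^d .
\]
\end{lemma}

\begin{proof}
By density it suffices to treat $g=ahe_k$ and $g=he_l$ with $l\ne k$, where $h\in C_c^\infty(D)$. Let $\chi^\sharp$ be a periodic primitive of $\chi$. In the first case, $\chi_nhe_k$ differs by $O(1/n)$ from the gradient of $\varphi=n^{-1}\chi^\sharp(nx_k)h$, and $T_a(a\nabla\varphi)=\nabla\varphi$. In the second case, $\nabla\cdot(\chi_ng)=\chi_n\partial_lh$ tends to zero weakly in $L^2(D)$, hence strongly in $V^*$.
\end{proof}

\subsection{A Converse for Every Prior}

The next lemma is a case of Nikishin's factorization principle \cite{Nikishin}. We include the short proof.

\begin{lemma}\label{lem:nik}
Let $0<\sigma<1$. Let $\varphi_j\in L^\infty(D)$ be real, and suppose that $\|(\int_D\varphi_jw)_j\|_{\ell^\sigma}\le M\|w\|_{L^1}$ for all real $w\in L^1(D)$. Then for every $q>\sigma/(1-\sigma)$ there are positive weights with $(\rho_j^{-1})\in\ell^q$ and $\sum_j\rho_j|\varphi_j|\in L^\infty(D)$.
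\end{lemma}

\begin{proof}
Let $D_0$ be the set of common Lebesgue points of the $\varphi_j$. By Fatou's lemma,
\begin{equation}\label{eq:points}
\sum_j\Bigl|\sum_k\lambda_k\varphi_j(x^k)\Bigr|^\sigma\le M^\sigma
\end{equation}
for any finitely many $x^k\in D_0$ and real $\lambda_k$ with $\sum_k|\lambda_k|\le1$.

Fix $t>0$. Call a finite nonempty set $I\subset\N$ \emph{heavy} if there is $x\in D_0$ with $|\varphi_j(x)|>t/\#I$ for all $j\in I$. Consider disjoint heavy sets $I_k$, with points $x^k$ and total cardinality $n$. Take $\lambda_k=\pm\#I_k/n$ with independent random signs. For $j\in I_k$, the inner sum in \eqref{eq:points} has modulus at least $t/n$ with probability at least $1/2$. Hence $n(t/n)^\sigma\le2M^\sigma$. The union $A_t$ of a maximal disjoint family of heavy sets thus has at most $Ct^{-\sigma/(1-\sigma)}$ elements.

Let $x\in D_0$. By maximality, the $k$th largest of the numbers $|\varphi_j(x)|$, $j\notin A_t$, is at most $t/k$. By \eqref{eq:points} it is also at most $Mk^{-1/\sigma}$. Taking a geometric mean gives $\sum_{j\notin A_t}|\varphi_j(x)|\le C_\gamma t^\gamma$ for each $0<\gamma<1$.

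Put $\rho_j=2^{\gamma^2l}$, where $l\ge0$ is least with $j\in A_{2^{-l}}$. If there is no such $l$, then $\varphi_j=0$ and we put $\rho_j=2^j$. Then $\sum_j\rho_j|\varphi_j|$ is bounded. Moreover $\sum_j\rho_j^{-q}<\infty$ once $\gamma^2q>\sigma/(1-\sigma)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let Assumption \ref{ass} hold, let $K=1$, and fix $\delta\ne0$ and $\Gamma>0$. For all $(f,o)$ in a dense $G_\delta$ subset of $V^*\times V^*$, neither $(\theta_\nu)$ nor $(\tau_\nu)$ belongs to $\ell^\sigma$ for any $\sigma<\sigma_*$. For these pairs, the best $N$-term Legendre error in $L^2(U,\mu_0)$ is not $O(N^{-s})$ for any $s>s_*+\frac12$.
\end{theorem}

\begin{proof}
An error $O(N^{-s})$ implies $(\theta_\nu)\in\ell^\sigma$ whenever $1/\sigma<s+1/2$. So the second assertion follows from the first.

Fix one of the two bases. Let $c(F)=(c_j(F))_j$ be the coefficients of $F$ with indices $\be_j$. Let $\sigma<\sigma'<\sigma_*$. The sets $\{(f,o):\|c(\Theta)\|_{\ell^\sigma}\le M\}$ are closed. By Baire's theorem, applied to countably many $M$ and $\sigma$, it suffices to show that they have empty interior. Suppose that one of them contains a nonempty open set $O$.

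\emph{Step 1: $c(\cG)\in\ell^{\sigma'}$ for each $(f,o)\in O$.} Put $H(t)=c\bigl(e^{-(\delta-t\cG)^2/2\Gamma}\bigr)$, which corresponds to the pair $(f,to)$. Then $\|H(t)\|_{\ell^\sigma}\le M$ on an interval $I$ around $1$. In the Taylor case, $H(t)$ is a scalar multiple of $c(\cG)$, and the scalar is nonzero for some $t\in I$.

In the Legendre case, $H$ is an entire $\ell^2$-valued function with $\|H(t)\|_{\ell^2}\le Ce^{C|t|^2}$. As $\delta\neq0$, the vector $H'(0)$ equals $c(\cG)$ times a nonzero scalar. Let $h_n$ be the derivative at $0$ of the polynomial interpolating $H$ at $n$ equally spaced points of $I$. The Lagrange basis polynomials are bounded by $C^n$ on the unit disc, so $\|h_n\|_{\ell^\sigma}\le C^n$. For large $n$, Hermite's remainder formula on the circle of radius $\sqrt n$ gives $\|h_n-H'(0)\|_{\ell^2}\le C^nn^{-n/2}$. By H\"older's inequality there is $\gamma>0$ such that $\|h_{n+1}-h_n\|_{\ell^{\sigma'}}\le C^nn^{-\gamma n}$. The $\sigma'$th powers of these bounds are summable, so $H'(0)\in\ell^{\sigma'}$.

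\emph{Step 2: a uniform bound.} By Step 1 and Baire's theorem, $\|c(\cG)\|_{\ell^{\sigma'}}$ is bounded on some open set of pairs. Since $\cG$ is bilinear in $(f,o)$, there is $M'$ such that
\[
\|c(\cG)\|_{\ell^{\sigma'}}\le M'\|f\|_{V^*}\|o\|_{V^*}\quad\hbox{for all }f,o .
\]

\emph{Step 3: oscillating data.} Let $w\in L^1(D)$ be real. Take $\chi_n$ as in Lemma \ref{lem:osc}, with $k=1$ and values $\pm1$, and put
\[
f_n(\varphi)=\int_D\chi_n|w|^{1/2}\partial_1\varphi,\qquad o_n(\varphi)=\int_D\chi_n\operatorname{sgn}(w)|w|^{1/2}\partial_1\varphi .
\]
The product of their norms is at most $\|w\|_{L^1}$. By Lemma \ref{lem:osc}, the corresponding $\cG_n(z)$ converge to $\int_Dw/u(\cdot,z)$, pointwise and boundedly on $\cU$. Hence $c_j(\cG_n)\to\int_D\varphi_jw$, where $\varphi_j(x)=c_j(1/u(x,\cdot))$. In the Taylor and Legendre cases respectively,
\[
\varphi_j=-\frac{\psi_j}{\bar a^2},\qquad \varphi_j=-\sqrt3\,\psi_j\int_U\frac{1-y_j^2}{2u(\cdot,y)^2}\,d\mu_0(y),
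\]
the latter by integration by parts. In both cases $|\varphi_j|\ge c|\psi_j|$ with $c>0$ independent of $j$.

By Step 2 and Fatou's lemma, the $\varphi_j$ satisfy the hypothesis of Lemma \ref{lem:nik} with exponent $\sigma'$. It follows that $s_*\ge1/\sigma'-1$, that is, $\sigma_*\le\sigma'$. This is a contradiction.
\end{proof}

\subsection{The Critical Exponent}

Summability can hold at $\sigma=\sigma_*$. By Remark \ref{rem:SS}, it does so when the $\psi_j$ are constants forming a sequence that lies in $\ell^\sigma$, $\sigma<1$, and in no $\ell^{\sigma'}$ with $\sigma'<\sigma$. It can also fail, even when the supremum in Definition \ref{def} is attained. To show this we encode a martingale transform by oscillations on widely separated scales, an idea that goes back to Bourgain \cite{Bourgain}.

\begin{theorem}\label{thm:end}
Let $d\ge2$, $0<q<\infty$ and $1/\sigma=1+1/q$. There are disjoint sets $E_j\subset D$, numbers $0<b_j\le\frac12$ with $(b_j)\in\ell^q$, and data with $K=1$ and $f=o\in C_c^\infty(D)$, such that for $\bar a=1$ and $\psi_j=b_j1_{E_j}$ neither $(\tau_\nu)$ nor $(\theta_\nu)$ belongs to $\ell^\sigma$.
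\end{theorem}

For this prior \eqref{eq:bcm} holds with $\rho_j=1/b_j$. Together with Theorem \ref{thm:main}, this shows that $\sigma=\sigma_*$.

\begin{proof}
Choose a cube $Q_0$ with closure in $D$, and a real $p_0\in C_c^\infty(D)$ equal to $x_1$ on $Q_0$. Let $f=o=-\Delta p_0$, $\Gamma=1$ and $\delta>2\|p_0\|_V^2$. Then $\Theta=F(\cG)$ with $F(t)=e^{-(\delta-t)^2/2}$. Whenever $\frac12\le u\le\frac32$, the number $F'(\cG)$ lies between two fixed positive constants.

We build the prior in finite blocks. Suppose that finitely many $\psi_j$, with variables $y'$, have been chosen. Assume that their amplitudes are at most a small constant $b_0$, and that they are supported in finitely many subcubes of $Q_0$ of total measure less than $|Q_0|/2$. Put
\[
g=\nabla p(y'),\qquad T=T_{u(\cdot,y')},\qquad \omega(x,y')=F'(\cG(y'))\,(g_1^2-g_2^2).
\]
We have $\|g-e_1\|_{L^2(Q_0)}\le Cb_0$. For small $b_0$, the functions $\omega(\cdot,0)$ and $\int\omega(\cdot,y')\,d\mu_0$ are therefore both positive on three quarters of $Q_0$. Choose a small cube $Q$ in the unused part of $Q_0$ over which both have positive integral, keeping the total measure below $|Q_0|/2$.

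Let $c\in(0,b_0]$ be given. We shall partition $Q$ into $n$ sets $E_i$ and add the functions $b1_{E_i}$, with $b=cn^{-1/q}$. We shall show that the two sums
\begin{equation}\label{eq:sums}
\sum_{i\ne j}|\tau_{\be_i+\be_j}|^\sigma,\qquad\sum_{i\ne j}|\theta_{\be_i+\be_j}|^\sigma,
\end{equation}
taken over the new indices, can be made arbitrarily large.

\emph{Step 1: the partition.} Let $L$ be large and let $P\ge L$ be an odd prime. The indices are $i=(i_1,\dots,i_L)\in(\mathbb F_P^2)^L$, so $n=P^{2L}$. Assign type $1$ to half of the $P+1$ directions of the affine plane $\mathbb F_P^2$, and type $2$ to the others.

We make $2L+1$ successive choices for each $x\in Q$. Each is made by a periodic step function of one coordinate, which takes all the possible values equally often. For $l=1,\dots,L$, first choose a direction, using $x_1$, and call its type $k_l$. Then choose one of the $P$ lines $\lambda_l$ with that direction, using $x_{k_l}$. Finally choose $i\in\lambda_1\times\dots\times\lambda_L$, using $x_2$, and put $x$ in $E_i$. Set $k_{L+1}=2$.

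The periods are taken very small, each in turn given the previous ones. We write $\approx$ for equality up to an error which can be made arbitrarily small in this way, for fixed $L$ and $P$. The errors are uniform in $y'$, by equicontinuity and compactness. In this limit the $\lambda_l$ are distributed as independent uniformly random lines, and $i$ is uniform on their product.

\emph{Step 2: second derivatives.} Put
\[
\pi_i^l=n^{-1}1_Q\prod_{k\le l}\bigl(P\,1_{\{i_k\in\lambda_k\}}\bigr)\quad(0\le l\le L),\qquad\pi_i^{L+1}=1_{E_i},\qquad d_i^l=\pi_i^l-\pi_i^{l-1}.
\]
Each $d_i^l$ is a finite sum of products of a function of the earlier choices with a mean-zero periodic function of $x_{k_l}$. Since $u(\cdot,y')=1$ on $Q$, Lemma \ref{lem:osc} gives $T(d_i^lg)\approx d_i^l\,g_{k_l}e_{k_l}$. For $i\ne j$ we have $\sum_{l=1}^{L+1}d^l_i=-1/n$ on $E_j$. Hence
\[
n^2\int_{E_j}g\cdot T(1_{E_i}g)\approx\int_Qg\cdot T(1_Qg)-\int_Qg_2^2+X_{ij}\int_Q(g_1^2-g_2^2),
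\]
where $X_{ij}=n^2\sum_{l=1}^L\mathbb E\bigl[1_{\{k_l=1\}}d_i^l\pi_j^l\bigr]$ and the expectation is over the random lines.

Consider the pairs with $i_l\ne j_l$ for all $l$. They form a fraction $(1-P^{-2})^L\ge2/3$ of all pairs. A random line contains two given distinct points with probability $1/(P(P+1))$. With $\zeta=P/(P+1)$ we obtain
\[
X_{ij}=\sum_{l=1}^L\zeta^{l-1}\bigl(\zeta\epsilon_l-\tfrac12\bigr),
\]
where $\epsilon_l$ is $1$ if the line through $i_l$ and $j_l$ has type $1$, and $0$ otherwise. For a uniformly random pair of this kind, the $\epsilon_l$ are independent fair bits. Moreover $\zeta^l\ge1/e$. The Littlewood--Offord inequality of Erd\H os \cite{Erdos} states that such a sum lies in a given open interval of length $1/e$ with probability $O(L^{-1/2})$. So, for large $L$, at least $n^2/3$ pairs have $X_{ij}$ outside any given interval of length $c_1\sqrt L$, where $c_1>0$ is absolute.

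When the new variables vanish,
\[
\partial_i\cG=-b\int_{E_i}|g|^2\approx-\frac bn\int_Q|g|^2,\qquad \partial_i\partial_j\cG=2b^2\int_{E_j}g\cdot T(1_{E_i}g).
\]
Thus, with $\alpha$ independent of $i$ and $j$,
\[
n^2b^{-2}\,\partial_i\partial_j\Theta(y',0)\approx\alpha(y')+2X_{ij}\int_Q\omega(x,y')\,dx .
\]
We evaluate this at $y'=0$, and we also integrate it in $y'$. By the choice of $Q$, each of the quantities
\[
\tau_{\be_i+\be_j}=\partial_i\partial_j\Theta(0),\qquad\theta^0_{ij}:=\frac13\int\partial_i\partial_j\Theta(y',0)\,d\mu_0
\]
has modulus at least $c_2\sqrt L\,b^2n^{-2}$ for at least $n^2/3$ pairs. Here $c_2>0$ is independent of $L$.

\emph{Step 3: Legendre coefficients.} Choose $r\in(1,2)$ whose conjugate exponent $r'$ satisfies $3/r'<1/q$. Suppose that the new amplitude were $b'=\min\{\eps_0,\frac12\}n^{-1/r'}$ instead of $b$. Then Proposition \ref{prop:sum}(a), with exponent $1$ and with $J$ the number of old variables, would bound $\sum_\nu|\tau_\nu|$ independently of $L$; see Remark \ref{rem:unif}. By homogeneity, the actual Taylor coefficients of degree at least three in the new variables have $\ell^1$ norm $O((b/b')^3)=o(b^2)$ as $L\to\infty$.

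In $\theta_{\be_i+\be_j}=3\sum_\nu\tau_\nu\int y^\nu y_iy_j\,d\mu_0$, the terms of degree at most two in the new variables add up to $\theta_{ij}^0$. By parity, each $\nu$ contributes to at most one unordered pair. Hence $\sum_{i\ne j}|\theta_{\be_i+\be_j}-\theta^0_{ij}|=o(b^2)$, and only $o(n^2)$ of these differences exceed $b^2n^{-2}$.

For large $L$, both sums in \eqref{eq:sums} are therefore at least
\[
c_3\,n^2\bigl(\sqrt L\,b^2n^{-2}\bigr)^\sigma=c_3\,c^{2\sigma}L^{\sigma/2},
\]
which tends to infinity with $L$.

\emph{Step 4: iteration.} For the $k$th block, take $c\le2^{-k}b_0$ so small that adding the block changes the sums \eqref{eq:sums} of each earlier block by less than $2^{-k}$. This is possible because $\Theta$ changes by $O(c)$ uniformly on $\cU$. Then take $L$ so large that the new sums exceed $k$. Each block contributes $c^q$ to $\sum_jb_j^q$, so this series converges. In the limit the sums for block $k$ are at least $k-1$, for every $k$.
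\end{proof}

\section{Index Sets and Expectations under the Posterior}\label{sec:exp}

The sets $\Lambda_N$ in Theorem \ref{thm:main} depend on the data. In the uniform norm, the same rates are attained by sets that depend only on the prior. Recall that $\Lambda\subset\cF$ is \emph{monotone} if $\nu\in\Lambda$ and $\nu'\le\nu$ imply $\nu'\in\Lambda$.

\begin{corollary}
Let Assumption \ref{ass} hold and let $0<s<s_*$. There are nested monotone sets $\Lambda_N$ of cardinality $N$, independent of $f$, the $o_k$, $\delta$ and $\Gamma$, such that $\sup_U|\Theta-\Theta^{\rm T}_{\Lambda_N}|=O(N^{-s})$.
\end{corollary}

\begin{proof}
Choose weights satisfying \eqref{eq:bcm} with $\gamma:=sq<1$, and put $\omega_j=1+t\rho_j^\gamma$. For small $t>0$, the functions $\omega_j\psi_j$ satisfy Assumption \ref{ass}. They also satisfy \eqref{eq:bcm} with the weights $\rho_j^{1-\gamma}$ and a finite exponent. Theorem \ref{thm:main}, applied to them with $\sigma=1$, gives
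\[
\sum_{\nu\in\cF}\omega^\nu|\tau_\nu|<\infty .
\]
Moreover $\sum_\nu\omega^{-\nu/s}=\prod_j(1-\omega_j^{-1/s})^{-1}<\infty$. Enumerate $\cF$ so that $\omega^{-\nu}$ is nonincreasing, and let $\Lambda_N$ consist of the first $N$ indices. This set is monotone, and $\omega^{-\nu}=O(N^{-s})$ outside it.
\end{proof}

For the posterior mean of a scalar quantity of interest, orthogonality doubles the mean square rate.

\begin{corollary}
Let Assumption \ref{ass} hold, let $o\in V^*$, and let $\phi=o(p)$ have Legendre coefficients $\phi_\nu$. There are sets $\Lambda_N$ of cardinality $N$ such that, for every $s<2s_*+1$,
\[
\Bigl|\int_U\phi\,d\mu^\delta-\frac1{\theta_0}\sum_{\nu\in\Lambda_N}\theta_\nu\phi_\nu\Bigr|=O(N^{-s}).
\]
\end{corollary}

\begin{proof}
We have $Z=\theta_0$ and $\int\phi\,\Theta\,d\mu_0=\sum_\nu\theta_\nu\phi_\nu$. By Proposition \ref{prop:sum}, used as in the proof of Theorem \ref{thm:main}, both sequences lie in $\ell^\sigma$ for every $\sigma>\sigma_*$. Their product thus lies in $\ell^{\sigma/2}$. Apply \eqref{eq:stechkin} to it with $t=1$.
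\end{proof}

\section{Conclusions}\label{sec:concl}

For affine priors, the summability of the gpc coefficients of the posterior density is governed by the single number $s_*$, which measures the pointwise decay of the $\psi_j$. The critical exponent is $1/(1+s_*)$ for every prior satisfying Assumption \ref{ass}. In dimension at least two, the strict inequality in Theorem \ref{thm:main} cannot be removed. For systems with $\|\psi_j\|_{L^1}\asymp\|\psi_j\|_{L^\infty}$, such as trigonometric ones, it follows that the exponent of \cite{SS} is optimal. For wavelet systems the rates of \cite{SS} improve by one order, with no additional regularity.

These results count retained terms; we have not estimated the cost of computing the coefficients. The constants are not uniform as the noise covariance tends to zero. Finally, Theorem \ref{thm:lower} concerns generic sources and observation functionals in $H^{-1}(D)$, so it does not exclude faster rates for particular smooth data.

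\end{document}
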